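# Critical Scaling of Entanglement Spectra, Uniformly in Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement spectrum of the first $l$ sites of an open transverse-field Ising chain of length $L$ after a global quench to the critical point. For every paramagnetic initial field we prove that the low-lying levels form the Ising conformal tower, with spacing inversely proportional to $W=\min\{l,\,L-l,\,\mathrm{dist}(2t,(L+\frac12)\mathbb Z)\}$. One error estimate covers the growth regime, the passage of the light cone, the plateau and nearly $L^2$ revivals. When $t$ and $W$ are of order $L$, the gap ratios differ from their conformal values by $O(l^{-2+\eta})$ for every $\eta>0$, so they have no $1/l$ correction. The same holds on the first plateau for ferromagnetic initial states. For paramagnetic ones we also obtain a sharp lower bound on every single-particle level, valid at all sizes and times.

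---

The entanglement spectrum (ES) of a critical chain contains the operator content of a boundary conformal field theory (CFT) [1,2]. In the ground state this information is hard to extract, because the level spacing decreases only logarithmically with the subsystem size $l$.

Quantum quenches offer a faster route. CFT predicts gaps of order $1/t$ at early times and $1/l$ after saturation [2,3]. Tang and Zhu [4] found numerically that the saturated ES of the transverse-field Ising (TFI) chain approaches the Ising tower, and extrapolated the gap ratios linearly in $1/l$. Surace, Tagliacozzo and Tonni [5] observed conformal ratios in several time regimes of finite chains. Related numerical results exist for other free models and for the Potts chain [6,7].

More recently, the quasiparticle picture [8] has been used to obtain the entanglement Hamiltonian [9] and the density of low-lying levels [10] in the ballistic scaling limit. These arguments do not control individual levels on the lattice. Toeplitz asymptotics [11] can do so in a translation-invariant stationary state, but the covariance matrix of a finite open chain at finite time is not Toeplitz. It is also unclear whether the tower should survive reflections at the boundaries, since lattice dispersion spoils the complete revivals of CFT [12,13].

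In this paper we prove the conformal scaling in a finite chain, uniformly in time. The tower persists through the light cone and through the revivals, up to times of nearly $L^3$. In the setting of Ref. [4], its ratios converge almost as $l^{-2}$. The main tool is an inequality between the post-quench Hamiltonian and the covariance matrix, which is conserved by the dynamics.

*Entanglement spectrum in conformal field theory.—* Let $E_1\le E_2\le\cdots$ be the eigenvalues of $-\log\rho_A$, where $A$ consists of the first $l$ sites. For a semi-infinite chain, the prediction of Refs. [2,3] is

$$E_i-E_1\approx\frac{\pi\beta}{W}\,\Delta_i,\qquad W=\min(l,vt).\tag{1}$$

Here $v$ is the velocity and $\beta$ is a length set by the initial state. For free boundary conditions in the Ising CFT, the dimensions $\Delta_i$ are generated by the identity and energy characters [14],

$$\sum_i x^{\Delta_i}=x^{1/48}(\chi_I+\chi_\epsilon)=\prod_{j\ge1}(1+x^{j-1/2}).\tag{2}$$

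The length $W$ counts the low-energy quasiparticles in $A$ whose partners lie outside $A$ [8]. In a chain of length $L$ with $v=2$, including reflections changes it to

$$W=\min\Big\{l,\ L-l,\ \mathrm{dist}\big(2t,(L+\tfrac12)\mathbb Z\big)\Big\}.\tag{3}$$

This section serves only as motivation. No CFT assumption enters the proofs.

*Exact results.—* We start from the ground state of

$$H(g)=-\sum_{i=1}^{L-1}\sigma^x_i\sigma^x_{i+1}-g\sum_{i=1}^{L}\sigma^z_i$$

at $g=g_0$ and evolve with $H(1)$. The state is Gaussian, so the gaps $E_i-E_1$ are the sums of subsets of single-particle levels $0\le\varepsilon_1\le\dots\le\varepsilon_l$ [15,16]. By Eq. (2), the conformal tower corresponds to $\varepsilon_j\propto j-\frac12$.

Our first result involves no limit.

**Theorem 1.** *For all $1\le g_0\le\infty$, $1\le j\le l<L$ and $t$,*

$$\tanh\frac{\varepsilon_j}{2}\ \ge\ \sin\frac{(2j-1)\pi}{4l+2}.\tag{4}$$

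Equality is reached for all $j$ in the stationary state of the semi-infinite chain with $g_0=\infty$. Thus $\rho_A(t)$ always majorizes that state, and all its Rényi entropies are bounded accordingly. Moreover, the two largest Schmidt values never cross. This agrees with the divergence of the first crossing time at criticality found numerically in Ref. [17].

The main result is the following.

**Theorem 2.** *Fix $1<g_0\le\infty$, $\eta>0$ and an integer $J$. Define $W$ by Eq. (3), and put*

$$\beta=\frac{g_0+1}{|g_0-1|},\qquad w=(1+t)^{1/3}L^{\eta}.$$

*There is a constant $C=C(g_0,\eta,J)$ with the following property. For all $L$, $l$ and $t\ge0$ with $W\ge Cw$, there is a length $W_*$ with $|W_*-W|\le Cw$ such that*

$$\left|\frac{\varepsilon_j\,W_*}{\pi\beta\,(j-\frac12)}-1\right|\le C\Big(\frac wW\Big)^3,\qquad j=1,\dots,J.\tag{5}$$

**Theorem 3.** *Fix $0<g_0<1$ and $\kappa>0$. The conclusion of Theorem 2, with $C$ also depending on $\kappa$, holds on the first plateau $(1+\kappa)l\le 2t\le(1-\kappa)(L-l)$, where $W=l$.*

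These theorems have three consequences.

First, the leading lattice correction only changes $W$ into $W_*$, which is common to all levels. It therefore cancels in ratios. For each fixed many-body level,

$$\frac{E_i-E_1}{E_2-E_1}=2\Delta_i+O\!\left(\frac{t\,L^{3\eta}}{W^3}\right),\tag{6}$$

with the multiplicities of Eq. (2). In the setting of Ref. [4], where $L=4l$ and $t$ is of order $l$, the error is $O(l^{-2+3\eta})$. The gaps scale as $1/l$, but their ratios contain no $1/l$ term. For $g_0>1$ this is true even at the saturation time $t=l/2$.

Second, the coefficient of the $1/l$ law is $\pi(g_0+1)/|g_0-1|$. Reference [4] fitted this coefficient to $a|g_0-1|^\alpha+b$, and the exact values are $\alpha=-1$, $a=2\pi$ and $b=\pm\pi$. Up to the velocity, $\beta$ is the zero-momentum inverse temperature of the generalized Gibbs ensemble [18].

Third, for $g_0>1$ and $l$ proportional to $L$, the tower returns in every period as long as $t\ll L^{3-3\eta}$. The exponent 3 is optimal. Near $t=(2L+1)^3/\pi^2$ the tower appears with Eq. (3) delayed by one sixth of a period (Appendix F).

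*Summary and discussion.—* We have shown that the Ising tower describes the individual low-lying entanglement levels of a finite chain throughout the time range in which long waves propagate without dispersion. The proof does not require the high-momentum modes to be computed. The conserved inequality shows that they can only add a common length $W_*-W$ to the region occupied by the low-lying modes.

Several questions remain open. We bound $W_*-W$ but do not determine it. For ferromagnetic initial states we treat only the first plateau. Some restriction is needed there, because at early times a Majorana edge mode remains inside $A$ and changes the degeneracies, as seen in Ref. [5]. Finally, the proof uses free fermions, and its extension to interacting chains would need new ideas.

---

## Appendix A: Majorana representation and a conserved inequality

Let $h_o$ (respectively $h_e$) be the $2L\times2L$ matrix with entries $i$ at $(n,n+1)$ and $-i$ at $(n+1,n)$ for odd (respectively even) $n$. The Jordan–Wigner transformation gives $H(g)=\frac12\gamma^T(gh_o+h_e)\gamma$ in terms of Majorana operators $\gamma_n$. Put

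$$h=h_o+h_e,\qquad m=h_o-h_e,\qquad \delta=\frac{g_0-1}{g_0+1},\qquad h_0=h+\delta m .$$

Let $\Pi$ project on the sites $1$ and $2L$. From $h_o^2=1$ and $h_e^2=1-\Pi$ we get

$$\{h,m\}=2\Pi,\qquad h_0^2=\Omega^2+2\delta(1-\delta)\Pi,\qquad \Omega=\sqrt{4\delta^2+(1-\delta^2)h^2}.\tag{A1}$$

The covariance matrix $\langle\gamma_n\gamma_{n'}\rangle-\delta_{nn'}$ at time $t$ is

$$\Gamma=U\Gamma_0U^\dagger,\qquad \Gamma_0=\operatorname{sgn}h_0,\qquad U=e^{-2iht}.$$

It is Hermitian and purely imaginary, and $\Gamma^2=1$. Let $N=2l$, and let $G$ be the restriction of $\Gamma$ to the first $N$ Majorana sites. The eigenvalues of $G$ are $\pm\nu_j$, where $\nu_j=\tanh(\varepsilon_j/2)$ [16]. We regard $\mathbb C^N$ as a subspace of $\mathbb C^{2L}$ and define

$$\mathcal D=\{\xi\in\mathbb C^N:\ \xi_N=0\}.$$

**Lemma 1.** *If $g_0\ge1$, then $\operatorname{Re}\langle h\psi,\Gamma\psi\rangle\ge\frac12\|h\psi\|^2$ for all $\psi\in\mathbb C^{2L}$ and all $t$.*

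*Proof.* Since $U$ commutes with $h$, it suffices to take $t=0$. For real $s$, put $K=h_0-is$ and $c=2+s^2/2$. We claim that

$$\|hK-c\|\le c.\tag{A2}$$

The operator $hK-c$ is affine in $\delta\in[0,1]$, so we need only check the endpoints. At $\delta=0$, an eigenvalue $\omega\in[-2,2]$ of $h$ gives

$$|\omega(\omega-is)-c|^2=c^2+\omega^2(\omega^2-4)\le c^2.$$

At $\delta=1$ we have $K=2h_o-is$ and $K^\dagger K=2c$. Hence $hK-c=(h-K^\dagger/2)K=(h_e-is/2)K$, whose norm is at most $\sqrt{c/2}\,\sqrt{2c}=c$.

Applying (A2) to $K^{-1}\psi$ and squaring gives

$$\operatorname{Re}\langle h\psi,K^{-1}\psi\rangle\ge\frac{\|h\psi\|^2}{4+s^2}.$$

Now integrate over $s$, using $\Gamma_0=\pi^{-1}\,\mathrm{P.V.}\!\int K^{-1}ds$. ∎

If $\xi\in\mathcal D$, then $h\xi\in\mathbb C^N$, so $\langle h\xi,\Gamma\xi\rangle=\langle h\xi,G\xi\rangle$. The Cauchy–Schwarz inequality yields

$$\|G\xi\|\ge\tfrac12\|h\xi\|,\qquad \xi\in\mathcal D.\tag{A3}$$

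*Proof of Theorem 1.* The map $h:\mathcal D\to\mathbb C^N$ splits over the two sublattices. On odd sites its singular values are $2\sin\frac{(2k-1)\pi}{4l+2}$ for $1\le k\le l$. On even sites they are $2\sin\frac{k\pi}{2l}$ for $1\le k<l$. These two lists alternate, so the $(2j-1)$-th smallest singular value is $2\sin\frac{(2j-1)\pi}{4l+2}$.

The eigenvectors of $G$ for $\pm\nu_1,\dots,\pm\nu_j$ span a space that meets $\mathcal D$ in dimension at least $2j-1$. On this intersection, (A3) gives $\|h\xi\|\le2\nu_j\|\xi\|$. The min–max principle proves Eq. (4). ∎

To see that the bound is sharp, take $g_0=\infty$ and $L=\infty$. Then $\Gamma=(h+U_tmU_t^\dagger)/2$, and (A1) gives

$$U_tmU_t^\dagger=\Big(m-4i\int_0^tU_s\Pi U_s\,ds\Big)U_{-2t}.$$

Fixed entries of $U_s$ are Bessel expressions that tend to zero, and $(U_s)_{n1}=O(s^{-3/2})$. The right side therefore tends to zero entrywise. Thus $G$ tends to the restriction of $h/2$, which saturates Eq. (4).

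## Appendix B: Transport of slowly varying wave packets

We write $X\lesssim Y$ if $X\le\mathrm{const}\cdot Y$, with a constant independent of $L$, $l$ and $t$. An error is *negligible* if it is $O(L^{-R})$, where $R$ can be fixed as large as we wish. The sign $\simeq$ denotes equality up to such an error. We drop negligible errors from inequalities, since all scales in our final estimates exceed a fixed power of $1/L$.

*Unfolding.* Put $M=2L+1$ and $\mathbb T=\mathbb R/2M\mathbb Z$. For a function with $\varphi(x+2M)=-\varphi(x)$, define

$$(\mathcal F\varphi)_n=\varphi(n)-(-1)^n\varphi(-n),\qquad 1\le n\le 2L .$$

With $p=i\partial_x$, direct substitution gives $h\mathcal F=\mathcal F\,2\sin p$. The allowed momenta are $(\pi/M)(\mathbb Z+\frac12)$. The $2L$ plane waves with $|p|<\pi/2$ are mapped to an orthogonal eigenbasis of $h$, with norms $\sqrt{2M}$. Hence $\mathcal F$ is unitary from these band-limited functions, with the norm of $L^2(\mathbb T)$, onto $\mathbb C^{2L}$. We denote by $z(x)$ the band-limited function of a vector $z$.

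A *test function* is an antiperiodic $\varphi$ with $\sup|\varphi^{(n)}|\le C_nL^{C'}w^{-n}$ for all $n$, with fixed constants. Its components with $|p|\ge\pi/2$ are negligible. So for $\|z\|\lesssim1$,

$$\langle\mathcal F\varphi,z\rangle\simeq\int_{\mathbb T}\bar\varphi(x)z(x)\,dx.$$

*Locality.* Put $\sigma=(1+t)^{1/3}$. Suppose that $F(p)$ is bounded on the real axis, and analytic and bounded in a disc $|p|\le\mathrm{const}/\sigma$. By Cauchy's estimates, $F$ differs from its Taylor polynomial of degree $k-1$ by $O((\sigma|p|)^k)$ for all real $p$. On a test function this remainder is negligible for large $k$, because $\sigma/w=L^{-\eta}$.

We may therefore treat $F(p)$ as a differential operator, which preserves supports. This applies to $e^{\pm4it(\sin p-p)}$, so $U$ translates the support of a test function by $-4t$. It also applies to $\cos p$, to $\Omega^{-1}$ and to the symbol of $h\Omega^{-1}$,

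$$a(p)=\frac{\sin p}{\sqrt{\delta^2+(1-\delta^2)\sin^2p}}=\beta p+O(p^3),\qquad |a(p)|\le\beta|p|.$$

**Lemma 2.** *Let $g_0>1$ and $r(x)=-x-8t$. Suppose that the support of a test function $\varphi$ has distance at least $w$ from the two fixed points of $r$ in $\mathbb T$. Then*

$$\Gamma\mathcal F\varphi\simeq\mathcal F\big[a(p)\varphi+\varphi^\sharp\big],$$

*where $\varphi^\sharp$ is a test function supported in $r(\operatorname{supp}\varphi)$.*

*Proof.* We have $U^\dagger\mathcal F\varphi\simeq\mathcal F\varphi_1$, where the support of $\varphi_1$ has distance at least $w$ from $M\mathbb Z$. Thus $\mathcal F\varphi_1$ vanishes near both ends of the chain.

By (A1), a polynomial of degree less than $w/4$ gives the same result on this vector whether it is evaluated at $h_0^2$ or at $\Omega^2$. Both operators have spectrum in $[4\delta^2,4]$, where such polynomials approximate $x^{-1/2}$ with negligible error. Therefore

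$$\Gamma_0\mathcal F\varphi_1\simeq(h+\delta m)\Omega^{-1}\mathcal F\varphi_1.$$

The term with $h$ is $\mathcal F a(p)\varphi_1$. For the other term, use $(m\psi)_n=-i(-1)^n(\psi_{n+1}+\psi_{n-1})$. For any test function $\varphi_2$ supported away from $M\mathbb Z$, this gives

$$m\mathcal F\varphi_2=\mathcal F\big[-i\,s(x)\,(2\cos p\;\varphi_2)(-x)\big],$$

where $s$ is the periodic extension of the sign function on $(-M,M)$. The result is a test function with reflected support. Applying $U$ completes the proof. ∎

The subsystem unfolds to the arc $\mathcal A=[-N,N]$. The set $I=\mathcal A\setminus r(\mathcal A)$ is a single arc, and its interior contains no fixed point of $r$. Its length is

$$\Lambda=\min\{2N,\ 2M-2N,\ \mathrm{dist}(8t,2M\mathbb Z)\},\qquad|\Lambda-4W|\le2.$$

We now shift $x$ so that $I=(0,\Lambda)$, and put $I_1=[w,\Lambda-w]$ and $\theta=w/\Lambda$. Taking $C$ large in Theorem 2 makes $\theta$ as small as needed. For a test function supported in $I_1$, the term $\varphi^\sharp$ lies outside $\mathcal A$. Hence

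$$\mathcal F\varphi\in\mathcal D,\qquad G\mathcal F\varphi\simeq\mathcal F a(p)\varphi.\tag{B1}$$

## Appendix C: Structure of the low-lying eigenvectors

In this appendix and the next, the initial state enters only through $\Gamma^2=1$, Lemma 2 and the following weak form of (A3):

$$\|G\xi\|\gtrsim\|h\xi\|,\qquad\xi\in\mathcal D.\tag{C1}$$

This implies $\|G\xi\|\gtrsim\|\xi\|/L$ on $\mathcal D$. As in the proof of Theorem 1, it also implies $\nu_1\gtrsim1/L$.

Fix a smooth cutoff $0\le f\le1$ with $|f^{(n)}|\lesssim w^{-n}$. We take it supported in $I_1$, equal to $1$ on $[2w,\Lambda-2w]$, and symmetric about $\Lambda/2$. The intervals $[0,2w]$ and $[\Lambda-2w,\Lambda]$ are called the *layers*.

**Lemma 3.** *Let $\psi$ be a unit eigenvector of $G$ with eigenvalue $a(q)$, where $|q|\lesssim1/\Lambda$. There is a plane wave $\Psi(x)=\alpha e^{-iqx}$ such that $\langle\mathcal F\varphi,\psi\rangle\simeq\int\bar\varphi\Psi$ for all test functions $\varphi$ supported in $I_1$.*

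*Proof.* Suppose first that $\int\bar\varphi e^{-iqx}dx=0$. Then

$$\varphi_1(x)=-ie^{-iqx}\int_0^xe^{iqy}\varphi(y)\,dy$$

is a test function supported in $I_1$, and $(p-q)\varphi_1=\varphi$. The symbol $(p-q)/(a(p)-a(q))$ is analytic and bounded in a fixed disc about $0$. Applying a sufficiently long Taylor polynomial of it to $\varphi_1$ gives a test function $\varphi_2$, supported in $I_1$, with $(a(p)-a(q))\varphi_2\simeq\varphi$.

By (B1), $\mathcal F\varphi\simeq(G-a(q))\mathcal F\varphi_2$, which is orthogonal to $\psi$. A general $\varphi$ reduces to this case on subtracting a multiple of $fe^{-iqx}$. ∎

We call $\Psi$ the *profile* of $\psi$, and extend this notion linearly to combinations of finitely many such eigenvectors with bounded coefficients. If $\xi$ has profile $\Xi$, then $\bar\xi$ has profile $\bar\Xi$ and $G\xi$ has profile $a(p)\Xi$. Define the *remainder*

$$\xi^\circ=\xi-\mathcal F(f\Xi).$$

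Expanding the inner product and using Lemma 3, we find

$$\langle\xi_1,\xi_2\rangle\simeq\int_0^\Lambda(2f-f^2)\,\bar\Xi_1\Xi_2\,dx+\langle\xi_1^\circ,\xi_2^\circ\rangle.\tag{C2}$$

The next two lemmas control the remainders. Let $\varrho$ be a smooth, even, nonnegative bump of integral $1$ and scale $w$, supported in $[-w,w]$. Put $X=\mathbb T\setminus(3w,\Lambda-3w)$.

**Lemma 4.** *For $z\in\mathcal D$, the function $Z=\varrho*z$ satisfies*

$$\sup_X|Z|\lesssim\sqrt w\,\|Gz\|,\qquad \|z\|\lesssim w\|Gz\|+\|Z\|_{L^2(\mathbb T\setminus X)}.$$

*Proof.* Normalize $\|z\|=1$. Since $z(x)$ is band-limited, (C1) gives

$$\|Z'\|\le\|z'\|\lesssim\|hz\|\lesssim\|Gz\|,\qquad \|z-Z\|\lesssim w\|Gz\|.$$

Consider six points: the ends of $\mathcal A$, the ends of $r(\mathcal A)$, and the fixed points of $r$. Let $S$ be the set of points outside $I$ at distance more than $2w$ from all six. On $S\setminus\mathcal A$ we have $Z\simeq0$, because $z\in\mathbb C^N$.

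The rest of $S$ lies in $\mathcal A\cap r(\mathcal A)$. Take $\varphi=\varrho*(1_{S\cap\mathcal A}Z)$. By Lemma 2, $\Gamma\mathcal F\varphi$ lies in $\mathbb C^N$ up to a negligible error. Using $\Gamma^2=1$,

$$\int_{S\cap\mathcal A}|Z|^2\simeq\langle\Gamma\mathcal F\varphi,\Gamma z\rangle\simeq\langle\Gamma\mathcal F\varphi,Gz\rangle .$$

Hence $\|Z\|_{L^2(S)}\lesssim\|Gz\|$.

For $x\in X$, the arc $B$ of half-length $40w$ centered at $x$ meets $S$ in measure at least $w$. Therefore

$$|Z(x)|^2\lesssim w^{-1}\int_{B\cap S}|Z|^2+w\int_B|Z'|^2.$$

This proves the first bound. Integrating over $x\in X$ gives $\|Z\|_{L^2(X)}\lesssim w\|Gz\|$, which proves the second. ∎

**Lemma 5.** *Let $\xi\in\mathcal D$ have profile $\Xi$. Put*

$$b=|\Xi(0)|+|\Xi(\Lambda)|,\qquad \mu=\sup_{n\ge1}\ w^{n-1}\sup_{\rm layers}|\Xi^{(n)}|.$$

*Then*

$$\|\xi^\circ\|+\sqrt w\,b\ \lesssim\ w\,\|(G\xi)^\circ\|+w^{3/2}\mu.\tag{C3}$$

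*Proof.* Let $\lambda(x)$ be the linear function that agrees with $\Xi$ at $0$ and $\Lambda$. Put $\Theta=\Xi-\lambda$ and $z=\xi-\mathcal F(f\Theta)\in\mathcal D$. By (B1),

$$Gz\simeq(G\xi)^\circ+\mathcal F\big(i\beta f\lambda'-[a(p),f]\Theta\big).$$

In the layers, $|\Theta^{(n)}|\lesssim w^{1-n}(\mu+b/\Lambda)$ for $n\ge0$. Each term of the commutator contains a derivative of $f$. It is therefore supported in the layers and bounded by a constant times $\mu+b/\Lambda$. Thus

$$\|Gz\|\lesssim\|(G\xi)^\circ\|+\sqrt w\,\mu+b/\sqrt\Lambda .$$

By Lemma 3, $Z(x)\simeq\lambda(x)$ on $[3w,\Lambda-3w]$. Lemma 4 at the two ends of this interval gives $b\lesssim\sqrt w\|Gz\|$. For small $\theta$ the last term above can be absorbed, so

$$\|Gz\|\lesssim\|(G\xi)^\circ\|+\sqrt w\,\mu.$$

Finally, $\xi^\circ=z-\mathcal F(f\lambda)$ belongs to $\mathcal D$ and satisfies

$$\|G\xi^\circ\|\lesssim\|Gz\|+b/\sqrt w\lesssim\|Gz\|.$$

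Its smoothed function is negligible outside $X$. Lemma 4 then gives $\|\xi^\circ\|\lesssim w\|Gz\|$. ∎

## Appendix D: Scaling of the entanglement spectrum

We prove Theorem 2 in three steps. Throughout, $j\le J$.

*Step 1: an upper bound.* Consider the functions $\varphi=f\sum_{n=1}^{2j-1}c_n\sin(\pi nx/\Lambda)$. The cutoff changes $\|\varphi\|^2$ and $\|\varphi'\|^2$ by relative amounts $O(\theta)$. By (B1),

$$\|G\mathcal F\varphi\|\le\beta\,\frac{(2j-1)\pi}{\Lambda}\,(1+O(\theta))\,\|\mathcal F\varphi\|.$$

The $(2j-1)$-th smallest singular value of $G$ is $\nu_j$. By min–max, we can write $\nu_j=a(q_j)$ with

$$0<q_j\Lambda\le(2j-1)\pi+O(\theta).\tag{D1}$$

*Step 2: quantization.* Choose orthonormal eigenvectors $\psi_j=u_j+iv_j$ for the $\nu_j$, with $u_j$ and $v_j$ real. Fix their phases so that $v_j\in\mathcal D$. We drop the index $j$ where possible. Since $G$ is imaginary,

$$Gu=i\nu v,\qquad Gv=-i\nu u,\qquad\langle\bar\psi,\psi\rangle=0.$$

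Let $\Psi=\alpha e^{-iqx}$ be the profile of $\psi$. Apply (C3) to $v$, for which $\mu\lesssim q|\alpha|$ and $b=|\operatorname{Im}\Psi(0)|+|\operatorname{Im}\Psi(\Lambda)|$. This gives

$$\|v^\circ\|+\sqrt w\,b\lesssim qw\big(\|u^\circ\|+\sqrt w\,|\alpha|\big).\tag{D2}$$

The identity $\Psi(0)\overline{\Psi(\Lambda)}=|\alpha|^2e^{iq\Lambda}$ shows that

$$|\alpha|\,|\sin q\Lambda|\le b.\tag{D3}$$

Next apply (C2) to $\bar\psi$ and $\psi$, and take the real part. By the symmetry of $f$,

$$\|u^\circ\|^2-\|v^\circ\|^2\simeq-\operatorname{Re}(\alpha^2e^{-iq\Lambda})\left[\frac{\sin q\Lambda}{q}-2\int_0^{2w}(1-f)^2\cos(q\Lambda-2qx)\,dx\right].\tag{D4}$$

Inserting (D2) and (D3) in (D4), we get

$$\|u^\circ\|^2\lesssim\theta^2\big(\|u^\circ\|+\sqrt w|\alpha|\big)^2+\sqrt w|\alpha|\big(\|u^\circ\|+\sqrt w|\alpha|\big).$$

For small $\theta$ this implies $\|u^\circ\|\lesssim\sqrt w|\alpha|$. Equations (D2) and (D3), together with (C2) for the norm of $\psi$, now give

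$$\|v^\circ\|\lesssim\theta\sqrt w|\alpha|,\qquad b\lesssim\theta|\alpha|,\qquad|\sin q\Lambda|\lesssim qw,\qquad|\alpha|^2\Lambda=1+O(\theta).\tag{D5}$$

The third estimate excludes $0<q\Lambda\le\pi/2$. Hence $q_j\Lambda=\pi n_j+O(\theta)$ with an integer $n_j\ge1$.

For $j\ne k$, orthogonality and (C2) give

$$\int_0^\Lambda e^{i(q_k-q_j)x}dx=O(w).$$

So $n_j-n_k$ is even and nonzero, since otherwise the integral would be of order $\Lambda$. It follows that $n_j\ge2j-1$. Together with (D1), this gives $n_j=2j-1$.

*Step 3: the correction is common to all levels.* We now know that $q\Lambda$ is within $O(\theta)$ of an odd multiple of $\pi$, and that $\operatorname{Im}\alpha=O(\theta|\alpha|)$. Therefore

$$\operatorname{Re}(\alpha^2e^{-iq\Lambda})=-|\alpha|^2(1+O(\theta^2)),$$

and the cosine in (D4) equals $-1+O(\theta^2)$. Equation (D4) becomes

$$\frac{\sin q_j\Lambda}{q_j}=\tau_j+O(w\theta^2),\qquad\tau_j=\frac{\|u_j^\circ\|^2}{|\alpha_j|^2}-\int_0^\Lambda(1-f)^2dx=O(w).$$

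Expanding the sine gives

$$q_j(\Lambda+\tau_j)=(2j-1)\pi+O(\theta^3).\tag{D6}$$

It remains to compare $\tau_j$ with $\tau_1$. Choose real $y,y'$ with $y^2+y'^2=1$ such that $\xi=yu_j-y'u_1$ belongs to $\mathcal D$. By (D5),

$$\|(G\xi)^\circ\|=\|y\nu_jv_j^\circ-y'\nu_1v_1^\circ\|\lesssim\theta\sqrt w\,\Lambda^{-3/2}.$$

In the layers, $(\operatorname{Re}\Psi)'=q\operatorname{Im}\Psi=O(\theta\Lambda^{-3/2})$. For $n\ge2$ we have $w^{n-1}|\Psi^{(n)}|\lesssim\theta\Lambda^{-3/2}$. Thus the profile of $\xi$ has $\mu\lesssim\theta\Lambda^{-3/2}$, and (C3) gives

$$\|yu_j^\circ-y'u_1^\circ\|+\sqrt w\,|y\operatorname{Re}\alpha_j-y'\operatorname{Re}\alpha_1|\lesssim\theta^2\sqrt{w/\Lambda}.$$

Since $|\operatorname{Re}\alpha_j|=|\alpha_j|(1+O(\theta^2))$, we obtain

$$|y||\alpha_j|=|y'||\alpha_1|+O(\theta^2\Lambda^{-1/2}),\qquad |y|\|u_j^\circ\|=|y'|\|u_1^\circ\|+O(\theta^2\sqrt{w/\Lambda}).$$

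The first relation and (D5) show that $|y|$ and $|y'|$ are both close to $1/\sqrt2$. Dividing the second relation by the first and squaring gives $\tau_j=\tau_1+O(w\theta^2)$.

Set $W_*=(\Lambda+\tau_1)/4$, so that $W_*=W+O(w)$. By (D6),

$$q_j=\frac{(2j-1)\pi}{4W_*}\,(1+O(\theta^3)).$$

Finally, $\varepsilon_j=2\operatorname{artanh}a(q_j)=2\beta q_j(1+O(\Lambda^{-2}))$. Since $\Lambda\le8t\le8w^3$, we have $\Lambda^{-2}\le8\theta^3$. This proves Eq. (5). ∎

## Appendix E: Ferromagnetic initial states

To prove Theorem 3, we must establish Lemma 2 and (C1) for $\delta<0$.

*Edge modes.* By (A1), $h_0^2$ now has at most two eigenvalues below $4\delta^2$. They belong to the usual Majorana edge modes [15]. These have exponentially small energy and are exponentially localized, one on the odd sites at the left end and one on the even sites at the right end.

Let $\Phi$ be a smooth function on $[0,4]$ that equals $x^{-1/2}$ on $[4\delta^2,4]$. Then $\Gamma_0-h_0\Phi(h_0^2)$ only couples the two edge modes to each other, and it is negligible on vectors supported at distance $w$ from the ends. Polynomial approximation of $\Phi$ proves Lemma 2 as before.

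In the stated time window, $N+4t\le2L-\kappa L$. By the Bessel-function decay of $U$ outside the light cone, $U^\dagger\mathbb C^N$ stays at distance $\kappa L/2$ from the right end, up to negligible errors. We may therefore compute $G$ on the half-line, where $\Pi=e_1e_1^\dagger$ and $\Gamma_0=h_0\Phi(h_0^2)$.

*Two facts on the half-line.* First, define the matrix $T$ by

$$\tfrac12\{h,\Gamma_0\}=h^2\Omega^{-1}+T.\tag{E1}$$

Its entries $T_{nn'}$ decay faster than any power of $n+n'$. This follows from $\frac12\{h,h_0\Omega^{-1}\}=(h^2+\delta\Pi)\Omega^{-1}$ and polynomial approximation of $\Phi(h_0^2)-\Phi(\Omega^2)$.

Second, every $\chi$ supported on even sites satisfies

$$\operatorname{Re}\langle h\chi,\Gamma_0\chi\rangle\ge\tfrac12\|h\chi\|^2.\tag{E2}$$

Indeed, $\Pi$ vanishes on that sublattice, so $\Gamma_0\chi=(h+\delta m)\Omega^{-1}\chi$. The first term gives at least the right side of (E2), since $\Omega\le2$. For the second term, write $\Omega^{-1}=\frac2\pi\int_0^\infty(\Omega^2+s^2)^{-1}ds$ and put $\phi=(\Omega^2+s^2)^{-1}\chi$. Equation (A1) gives

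$$\operatorname{Re}\langle h\phi,m\phi\rangle=0,\qquad\operatorname{Re}\langle h^3\phi,m\phi\rangle=-|(h\phi)_1|^2.$$

Hence $\delta\operatorname{Re}\langle h\chi,m\phi\rangle=-\delta(1-\delta^2)|(h\phi)_1|^2\ge0$, which proves (E2).

*Proof of (C1).* Suppose that (C1) fails for large $l$. There is then a sequence with $l\to\infty$, $2t\ge(1+\kappa)l$, and vectors $\xi\in\mathcal D$ such that $\|h\xi\|=1$ and $\|G\xi\|\to0$. Note that $\|\xi\|\lesssim l\lesssim t$. Put $\psi=U^\dagger\xi$. By (E1),

$$\tfrac12\le\operatorname{Re}\langle h\xi,G\xi\rangle-\langle\psi,T\psi\rangle.\tag{E3}$$

Pass to a subsequence along which $h\psi$ converges weakly to some $\zeta$ and

$$N/t\to2\sqrt{4-\omega_0^2},\qquad0<\omega_0\le2.$$

The operator $h$ has absolutely continuous spectrum $[-2,2]$ with cyclic vector $e_1$, and its group velocity is $2\sqrt{4-\omega^2}$. Let $\mathcal K$ be its spectral subspace for $|\omega|\ge\omega_0$.

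For smooth $F$, the vector $F(h)e_1$ decays rapidly. Up to a phase, $(UF(h)e_1)_n$ equals

$$\frac2\pi\int_0^\pi F(2\cos k)\sin k\,\sin nk\;e^{-4it\cos k}\,dk.$$

Repeated integration by parts gives two statements, valid for every $R$:

1. If $F$ is supported in $|\omega|<\omega_0$, the part of $UF(h)e_1$ on sites $n\le N$ has norm $O(t^{-R})$.
2. If $F$ is supported in $|\omega|>\omega_0$, the part on sites $n>N$ has norm $O(t^{-R})$.

Both $\xi$ and $h\xi$ lie in $\mathbb C^N$. Statement 1 therefore shows that $\zeta\in\mathcal K$, and that $\langle F(h)e_1,\psi\rangle\to0$ for $F$ supported in $|\omega|<\omega_0$. Any smooth function is the sum of such an $F$ and $\omega$ times a smooth function. Consequently $\psi$ converges entrywise to $\psi_\infty=h^{-1}\zeta\in\mathcal K$.

The boundedness of $\psi_1$ and $\|h\psi\|=1$ give $|\psi_n|\lesssim\sqrt n$. Dominated convergence in (E3) now shows that $\psi_\infty\ne0$.

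For $F$ as in statement 2,

$$\langle\Gamma_0F(h)e_1,\psi\rangle=\langle UF(h)e_1,G\xi\rangle+o(1)\to0.$$

Thus $\Gamma_0\psi_\infty\perp\mathcal K$. The space $\mathcal K$ is invariant under $h^{\pm1}$ and under the two sublattice projections, while $\Gamma_0$ exchanges the sublattices. So the even and odd parts $\psi_e$ and $\psi_o$ of $\psi_\infty$ each lie in $\mathcal K$, and $\Gamma_0$ maps each into $\mathcal K^\perp$.

The vectors $\chi=\psi_e$ and $\chi=h^{-1}\psi_o$ are both supported on even sites, and both satisfy $\langle h\chi,\Gamma_0\chi\rangle=0$. By (E2) they vanish, which contradicts $\psi_\infty\neq0$. This proves (C1), and Appendices C and D then give Theorem 3. ∎

## Appendix F: Lattice effect at times of order $L^3$

Let $g_0>1$, $t_*=M^3/\pi^2$ and $|t-t_*|\le L$. The allowed momenta are $p=\pi n/2M$ with $n$ odd. Since $n^3\equiv n\pmod{24}$ for odd $n$,

$$e^{2it_*p^3/3}=e^{2\pi in^3/24}=e^{ipM/6}.$$

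The cubic dispersion thus acts as a translation, an instance of the Talbot effect for the Airy equation [19]. On the allowed momenta,

$$e^{-4it\sin p}=e^{-ip(4t-M/6)}\exp\!\Big[-4it_*\big(\sin p-p+\tfrac{p^3}6\big)-4i(t-t_*)(\sin p-p)\Big].$$

The last factor has modulus one on the real axis and is bounded in the complex disc $|p|\le L^{-3/5}$. Appendix B therefore applies with $\sigma=L^{3/5}$, and with $4t$ replaced by $4t-M/6$. The inequality $\Lambda\lesssim w^3$ used in Appendix D also remains true.

Hence Eq. (5) holds at these times with

$$w=L^{3/5+\eta},\qquad W=\min\Big\{l,\ L-l,\ \mathrm{dist}\big(2t-\tfrac16(L+\tfrac12),\ (L+\tfrac12)\mathbb Z\big)\Big\}.$$

For $L=4l$ and suitable $t$ in this window, this $W$ and the one in Eq. (3) are both of order $L$ and differ by an amount of order $L$. Equation (3) therefore cannot be extended to all times of order $L^3$.
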